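\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\TT}{{\mathbf S}^1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\rB}{{\rm B}}
\newcommand{\rP}{{\rm P}}
\newcommand{\vfi}{\varphi}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tors}{Tors}
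\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\vskip.2cm $\bullet$ {\it #1 step.}}

\begin{document}

\title[Compactifications of arbitrary extensions]{Bohr compactifications and profinite completions of arbitrary group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed normal subgroup of a topological group $G$. When $G$ is locally compact and splits over $N$, Bekka identified the closure of $N$ in the Bohr compactification $\Bohr(G)$ with the quotient $\Bohr(N)/C$ defined by the representations of $N$ with finite $G$-orbit. We remove both hypotheses. We attach to every topological group a compact abelian group $M_\rB$, an analogue of the Schur multiplier, and establish an exact sequence
$$M_\rB(G)\to M_\rB(G/N)\to \Bohr(N)/C\to \Bohr(G)\to \Bohr(G/N)\to 1,$$
in which the second map has central image. There is a parallel sequence for profinite completions. Bekka's description holds for all extensions with a given quotient $Q$ if and only if $M_\rB(Q)$ is trivial; for finitely presented $Q$, this means that $Q$ is good in degree $2$ and that its subgroups of finite index have zero second Betti number. For finitely generated $G$, we compute the kernel of $\Bohr(N)/C\to\Bohr(G)$ in terms of commutator subgroups and show that its group of components is the corresponding profinite kernel.
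\end{abstract}
\subjclass[2020]{22D10; 22C05; 20E18; 20J06}
\maketitle

\section{Introduction}

A topological group $G$, always assumed Hausdorff, has a \textbf{Bohr compactification} $\beta_G:G\to\Bohr(G)$ and a \textbf{profinite completion} $\alpha_G:G\to\Prof(G)$. These are the universal continuous homomorphisms from $G$ to a compact group and to a profinite group, respectively. Both have dense image and depend functorially on $G$. We write $G_0$ for the identity component of $G$ and $\cF(G)$ for the set of its open subgroups of finite index.

Let $N$ be a closed normal subgroup of $G$, and consider the extension
$$1\longrightarrow N\longrightarrow G\overset{p}{\longrightarrow} Q=G/N\longrightarrow 1. \leqno{(*)}$$
The sequence $\Bohr(N)\to\Bohr(G)\to\Bohr(Q)\to1$ is exact, and so is its profinite counterpart. To describe $\Bohr(G)$ and $\Prof(G)$ as extensions, one therefore has to find the kernels of $\Bohr(N)\to\Bohr(G)$ and $\Prof(N)\to\Prof(G)$.

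The group $G$ acts by conjugation on the set $\widehat N_{\rm fd}$ of classes of irreducible finite dimensional unitary representations of $N$, and on the subset $\widehat N_{\rm finite}$ of those with finite image. Let $\widehat N_{\rm fd}^{\rm per}$ and $\widehat N_{\rm finite}^{\rm per}$ be the respective sets of points with \emph{finite} $G$-orbit, and put
$$C=\bigcap_{\sigma\in\widehat N_{\rm fd}^{\rm per}}\Ker(\Bohr(\sigma)),\qquad D=\bigcap_{\sigma\in\widehat N_{\rm finite}^{\rm per}}\Ker(\Prof(\sigma)).$$
These groups are contained in the two kernels, so we may define
\begin{align*}
Z_\rB&=\Ker\big(\Bohr(N)/C\to\Bohr(G)\big),\\
Z_\rP&=\Ker\big(\Prof(N)/D\to\Prof(G)\big).
\end{align*}
Bekka \cite[Theorems A and B]{Bek} proved that $Z_\rB$ and $Z_\rP$ are trivial when $G$ is \emph{locally compact} and $(*)$ is \emph{split}. This fails for general extensions. For instance, let $N\cong\ZZ$ be the centre of the integral Heisenberg group $G$. Then $C$ is trivial. However, a generator of $N$ is a commutator, so it acts by a root of unity in every irreducible finite dimensional representation of $G$; hence $Z_\rB$ is non-trivial.

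Our aim is to determine $Z_\rB$ and $Z_\rP$ for \emph{every} extension of topological groups.

For a closed subgroup $A$ of the circle $\TT$ and a topological group $U$, let $\Ext(U,A)$ be the abelian group of classes of topological central extensions $1\to A\to E\to U\to1$. For discrete $U$, this is $H^2(U,A)$. With $\mu_n$ the group of $n$-th roots of unity, set
$$\cE_\rB(G)=\varinjlim_{U\in\cF(G)}\Ext(U,\TT),\qquad \cE_\rP(G)=\varinjlim_{U\in\cF(G),\ n}\Ext(U,\mu_n).$$
Let $\cO_\rB(G)$ be the quotient of $\cE_\rB(G)$ by the subgroup of classes of those $E$ which have a finite dimensional unitary representation $\rho\neq0$ with $\rho(a)=aI$ for $a\in\TT$. Let $\cO_\rP(G)=\cE_\rP(G)$. We give these groups the discrete topology and call their Pontrjagin duals
$$M_\rB(G)=\widehat{\cO_\rB(G)}\qquad\text{and}\qquad M_\rP(G)=\widehat{\cO_\rP(G)}$$
the \textbf{Bohr multiplier} and the \textbf{profinite multiplier} of $G$. They are covariant functors with values in compact abelian groups.

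The Mackey obstruction of $\sigma\in\widehat N_{\rm fd}^{\rm per}$ defines a class $o_\rB(\sigma)\in\cO_\rB(Q)$; likewise, $\sigma\in\widehat N_{\rm finite}^{\rm per}$ has a class $o_\rP(\sigma)\in\cO_\rP(Q)$. Both are constructed in Section~\ref{S:AB}.

\begin{thmx}\label{ThA}
Let $N$ be a closed normal subgroup of a topological group $G$, and let $Q=G/N$.
\begin{itemize}
\item[(i)] A representation $\sigma\in\widehat N_{\rm fd}$ factorizes through $\overline{\beta_G(N)}$ if and only if its $G$-orbit is finite and $o_\rB(\sigma)=0$.
\item[(ii)] There is a unique continuous homomorphism $\partial$ from $M_\rB(Q)$ to $\Bohr(N)/C$ such that
$$\Bohr(\sigma)(\partial m)=\langle m,o_\rB(\sigma)\rangle I\qquad(m\in M_\rB(Q),\ \sigma\in\widehat N_{\rm fd}^{\rm per}).$$
Its image is $Z_\rB$ and is central in $\Bohr(N)/C$.
\item[(iii)] The following sequence is exact, and natural in the pair $(G,N)$:
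\end{itemize}
$$M_\rB(G)\to M_\rB(Q)\overset{\partial}{\to}\Bohr(N)/C\to\Bohr(G)\to\Bohr(Q)\to1.$$
\end{thmx}

The same method applies to profinite completions.

\begin{thmx}\label{ThB}
Let $G,N,Q$ be as in Theorem~\ref{ThA}.
\begin{itemize}
\item[(i)] A representation $\sigma\in\widehat N_{\rm finite}$ factorizes through $\overline{\alpha_G(N)}$ if and only if its $G$-orbit is finite and $o_\rP(\sigma)=0$.
\item[(ii)] There is a unique continuous homomorphism $\partial$ from $M_\rP(Q)$ to $\Prof(N)/D$ such that $\Prof(\sigma)(\partial m)=\langle m,o_\rP(\sigma)\rangle I$ for all $m$ and all $\sigma\in\widehat N_{\rm finite}^{\rm per}$. Its image is $Z_\rP$ and is central.
\item[(iii)] The following sequence is exact, and natural in the pair $(G,N)$:
\end{itemize}
$$M_\rP(G)\to M_\rP(Q)\overset{\partial}{\to}\Prof(N)/D\to\Prof(G)\to\Prof(Q)\to1.$$
\end{thmx}

Here are some first consequences; item (iii) contains the main theorems of \cite{Bek}. A group is \textbf{maximally almost periodic} if $\beta_G$ is injective, and \textbf{residually finite} if $\alpha_G$ is injective.

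\begin{corx}\label{CorC}
Let $G,N,Q$ be as in Theorem~\ref{ThA}.
\begin{itemize}
\item[(i)] The kernel of $\Bohr(N)\to\Bohr(G)$ equals $C$ if and only if $M_\rB(G)\to M_\rB(Q)$ is surjective.
\item[(ii)] $\Bohr(N)\to\Bohr(G)$ is injective if and only if $M_\rB(G)\to M_\rB(Q)$ is surjective and all $G$-orbits in $\widehat N_{\rm fd}$ are finite.
\item[(iii)] If $G=N\rtimes Q$ is a semi-direct product of topological groups, then $\Bohr(G)\cong(\Bohr(N)/C)\rtimes\Bohr(Q)$.
\item[(iv)] Suppose that $Q$ is maximally almost periodic. Then so is $G$ if and only if the $\sigma\in\widehat N_{\rm fd}^{\rm per}$ with $o_\rB(\sigma)=0$ separate the points of $N$.
\end{itemize}
The corresponding statements hold for profinite completions and residual finiteness.
\end{corx}

The next result shows that no smaller group could replace the multiplier. It also classifies the groups $Z_\rB$ and $Z_\rP$ which occur for a given $Q$. By functoriality, the inner automorphisms of $Q$ act on both of its multipliers.

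\begin{thmx}\label{ThD}
Let $Q$ be a topological group and let $M$ be $M_\rB$ or $M_\rP$.
\begin{itemize}
\item[(i)] A closed subgroup of $M(Q)$ is the kernel of $\partial$ for some extension $(*)$ if and only if it is $Q$-invariant. One can then take $N$ compact and abelian, so that $G$ is locally compact if $Q$ is.
\item[(ii)] If $G$ is a discrete free group, then $\partial$ is injective.
\end{itemize}
In particular, $Z_\rB$ (respectively, $Z_\rP$) is trivial for all extensions with quotient $Q$ if and only if $M_\rB(Q)$ (respectively, $M_\rP(Q)$) is trivial.
\end{thmx}

One always has $\Prof(G)\cong\Bohr(G)/\Bohr(G)_0$. For the multipliers, a correction term appears.

\begin{thmx}\label{ThE}
For every topological group $G$, there is a natural exact sequence
$$1\to M_\rB(G)/M_\rB(G)_0\to M_\rP(G)\to M_\rP(\Bohr(G))\to1.$$
\end{thmx}

Under finiteness assumptions, Theorem~\ref{ThA} can be stated without reference to multipliers.

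\begin{thmx}\label{ThF}
In $(*)$, assume that $Q$ is locally compact and compactly generated, and that $\Bohr(Q_0)$ is abelian; for instance, $Q$ may be any finitely generated discrete group. Then $\sigma\in\widehat N_{\rm fd}$ factorizes through $\overline{\beta_G(N)}$ if and only if $\sigma$ extends to a unitary representation, on the same space, of an open subgroup of finite index of $G$ containing $N$.
\end{thmx}

For discrete $G$ and $U\in\cF(G)$, consider the abelian group
$$\Lambda_U=\frac{N\cap[U,U]}{[N\cap U,U]}.$$
An inclusion $V\subset U$ induces a homomorphism $\Lambda_V\to\Lambda_U$.

\begin{thmx}\label{ThG}
Let $N$ be any normal subgroup of a finitely generated discrete group $G$.
\begin{itemize}
\item[(i)] We have
$$Z_\rB\cong\varprojlim_{U}\Bohr(\Lambda_U)\quad\text{and}\quad Z_\rP\cong\varprojlim_{U}\Prof(\Lambda_U)\cong Z_\rB/(Z_\rB)_0.$$
\item[(ii)] The kernel of $\Bohr(N)\to\Bohr(G)$ equals $C$ if and only if every $U\in\cF(G)$ contains some $V\in\cF(G)$ with
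$$N\cap[V,V]\subset[N\cap U,U].$$
\item[(iii)] Suppose that $N$ is the normal closure of a finite set. If all the $\Lambda_U$ are finite, then $Z_\rB\cong Z_\rP$. Otherwise, $Z_\rB\cong Z_\rP\times\Bohr(\RR)$.
\end{itemize}
\end{thmx}

Following Serre \cite[I.2.6]{Ser}, we say that a discrete group $Q$ is \textbf{good in degree $2$} if $H^2(\Prof(Q),F)\to H^2(Q,F)$ is bijective for every finite $Q$-module $F$.

\begin{corx}\label{CorH}
For a finitely presented discrete group $Q$, the following are equivalent:
\begin{itemize}
\item[(i)] $\overline{\beta_G(N)}\cong\Bohr(N)/C$ canonically, for every extension $(*)$;
\item[(ii)] $Q$ is good in degree $2$ and $H_2(U,\QQ)=0$ for all $U\in\cF(Q)$.
\end{itemize}
\end{corx}

\begin{remark}
\begin{itemize}
\item[(i)] The closest earlier work is \cite{Bek}. Compactifications of non-split extensions were studied by Lau, Milnes and Pym \cite{LMP} for compact quotients, and by Junghenn and Milnes \cite{JM}, who give general conditions for a universal compactification of $G$ to be an extension of compactifications of $N$ and $Q$.
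\item[(ii)] For discrete groups, Theorem~\ref{ThB} is close to classical results, and our main contribution concerns $\Bohr(G)$. Anderson \cite{And} studied the exactness of $\Prof$ and showed that, for finitely generated $N$, the map $\Prof(N)\to\Prof(G)$ is injective if $\Prof(N)$ has trivial centre. The role of goodness and of virtual cohomology in degree $2$ goes back to Serre \cite{Ser} and Schneebeli \cite{Sch}; see also \cite{Lor}. Bridson \cite{Bri} treats finitely presented $Q$ without finite quotients.
\item[(iii)] Our exact sequences are modelled on the five-term sequence of Stallings \cite{Sta} and Stammbach. The obstruction is that of Clifford and Mackey \cite{Mac}, and the device of cancelling it by a tensor factor and then inducing is the one used in \cite{Bek}. Reading off a central subgroup from tensor products is in the spirit of \cite{Mug}.
\item[(iv)] The use of Malcev's theorem to split finite covers over subgroups of finite index is familiar from proalgebraic completions \cite{BLMM}. An extension theorem related to Theorem~\ref{ThF} is due to Esnault and Kerz \cite[Theorem 4.1]{EK}; its hypotheses include that $N$ and $G$ are finitely generated and that $\Prof(N)\to\Prof(G)$ is injective.
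\end{itemize}
\end{remark}

Section~\ref{S:Prel} sets up the formalism of central extensions. Theorems~\ref{ThA} and~\ref{ThB} are proved together in Section~\ref{S:AB}, the other theorems in Section~\ref{S:DG}, and the corollaries in Section~\ref{S:Cor}. Section~\ref{S:Ex} contains examples.

\section{Preliminaries}\label{S:Prel}

\subsection{Admissible representations}\label{SS:Adm}
From here on, a \emph{representation} is a non-zero continuous unitary representation of finite dimension. We treat two cases at once.
\begin{itemize}
\item In the \emph{Bohr case}, $\Comp=\Bohr$, every representation is called \textbf{admissible}, and the only \textbf{coefficient group} is $\TT$.
\item In the \emph{profinite case}, $\Comp=\Prof$, the admissible representations are those with finite image, and the coefficient groups are the $\mu_n$.
\end{itemize}
We omit the subscripts $\rB$ and $\rP$ in statements which apply to both cases.

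The admissible representations of $G$ correspond bijectively to the representations of $\Comp(G)$, with the same invariant subspaces; we use one letter for both. By the Peter--Weyl theorem, they separate the points of $\Comp(G)$. Admissibility is preserved by subrepresentations, tensor products, complex conjugation and pull-back. It is also preserved by induction from $U\in\cF(G)$: on the normal core of $U$, which is open and of finite index, the induced representation is a finite sum of conjugates of the given one.

We will use two standard facts.
\begin{itemize}
\item[(F1)] The sequence $\Comp(N)\to\Comp(G)\to\Comp(Q)\to1$ is exact (see \cite[\S 2.3]{Bek}).
\item[(F2)] Every irreducible representation of a closed subgroup of a compact group $K$ is contained in the restriction of a representation of $K$ (Frobenius reciprocity).
\end{itemize}

\subsection{Central extensions}
Since our groups need not be locally compact, we work with extensions rather than with measurable cocycles.

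Let $A$ be a coefficient group. An \textbf{$A$-extension} of $U$ is a topological group $E$ containing $A$ as a central subgroup, together with a continuous open surjective homomorphism $q_E:E\to U$ with kernel $A$. As $A$ is compact, $q_E$ is a proper map. Hence a continuous homomorphism between $A$-extensions of $U$ which induces the identity on $A$ and on $U$ is a proper bijection, and so an isomorphism. In particular, $E$ is trivial if $q_E$ has a continuous homomorphic section.

A representation $\rho$ of $E$ is \textbf{genuine} if $\rho(a)=aI$ for all $a\in A$. The usual operations on extensions act as follows on genuine admissible representations $\rho$ of $E$ and $\rho'$ of $E'$.
\begin{itemize}
\item The sum in $\Ext(U,A)$ is $E+E'=(E\times_UE')/\{(a,a^{-1}):a\in A\}$. It carries the genuine representation $\rho\otimes\rho'$.
\item The opposite $-E$ is $E$ with $A$ embedded by $a\mapsto a^{-1}$. It carries the genuine representation $\overline\rho$.
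\item If $A\subset A'$, then $(E\times A')/\{(a,a^{-1}):a\in A\}$ is an $A'$-extension. Its genuine admissible representations are exactly the maps $[x,a']\mapsto a'\rho(x)$.
\item If $f:G'\to G$ is a continuous homomorphism and $U\in\cF(G)$, then
$$f^*E=\{(g,x)\in f^{-1}(U)\times E: f(g)=q_E(x)\}$$
is an $A$-extension of $f^{-1}(U)\in\cF(G')$, with the genuine representation $(g,x)\mapsto\rho(x)$. Restriction to a smaller $U$ is a special case.
\end{itemize}

Call an $A$-extension of $U\in\cF(G)$ \textbf{representable} if it has a genuine admissible representation.

\begin{lemma}\label{Lem-Rep}
Representability of $E$ depends only on its class in $\cE(G)$. The representable classes form a subgroup of $\cE(G)$, which is zero in the profinite case.
\end{lemma}

\begin{proof}
Two extensions have the same class if and only if they become isomorphic after shrinking $U$ and enlarging $A$. Enlarging $A$ does not affect representability. Neither does replacing $U$ by $V\in\cF(U)$: a genuine admissible representation can be restricted to $q_E^{-1}(V)$ or induced from it, and it remains genuine because $A$ is central. The trivial extension is representable, and the first two operations above show that we have a subgroup.

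If $\rho$ is genuine with finite image, then $\Ker\rho$ is open, has finite index and meets $A$ trivially. So $E$ is trivial over $q_E(\Ker\rho)$.
\end{proof}

Thus, in both cases, $\cO(G)$ is the quotient of $\cE(G)$ by the representable classes, and \emph{the class of $E$ in $\cO(G)$ is zero if and only if $E$ itself is representable}. A continuous homomorphism $f:G'\to G$ induces $f^*:\cO(G)\to\cO(G')$ and, by duality, $M(G')\to M(G)$.

An $\TT$-extension of a compact group is compact. So (F2) gives
\begin{equation}\label{Eq-Compact}
\cO_\rB(K)=0\qquad\text{for every compact group }K.
\end{equation}

\subsection{Representable classes of compactly generated groups}
We will need Malcev's theorem \cite{Mal}: a finitely generated subgroup of ${\rm GL}_n(\mathbf C)$ is residually finite as an abstract group.

\begin{proposition}\label{Pro-Malcev}
Let $Q$ be a compactly generated locally compact group. Every representable class in $\cE_\rB(Q)$ is pulled back along a continuous homomorphism $U\to S$, where $U\in\cF(Q)$ and $S$ is a compact connected Lie group with trivial centre in which $Q_0$ has dense image. In particular, $\cO_\rB(Q)=\cE_\rB(Q)$ if $\Bohr(Q_0)$ is abelian.
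\end{proposition}

\begin{proof}
Choose an extension $E$ of some $U\in\cF(Q)$ in the given class and a genuine $\rho:E\to{\rm U}(n)$, with $n$ as small as possible. The compact Lie group $L=\overline{\rho(E)}$ contains the scalars. Replacing $E$ by $\rho^{-1}(L_0)$, we may assume that $L$ is connected. By minimality, $\rho$ is irreducible.

A scalar commutator in ${\rm U}(n)$ has determinant $1$, so it lies in $\mu_n$. Therefore a unitary matrix which commutes modulo scalars with a connected subgroup of ${\rm U}(n)$ commutes with that subgroup. By Schur's lemma, it follows that $L/\TT$ has trivial centre. So $L/\TT$ is a product of simple groups, and each of its closed normal subgroups is a direct factor.

Let $\theta:U\to L/\TT$ be induced by $\rho$; then $E\cong\theta^*L$. Write $L/\TT=S_1\times S_2$ with $S_1=\overline{\theta(Q_0)}$, and $\theta=(\theta_1,\theta_2)$. The inverse images $L_1,L_2\subset L$ of $S_1,S_2$ are connected, so they commute. Hence
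$$E\cong\theta_1^*L_1+\theta_2^*L_2,$$
and it suffices to show that $\theta_2^*L_2$ has class zero in $\cE_\rB(Q)$.

The map $\theta_2$ factorizes through $U/Q_0$, which is totally disconnected, locally compact and compactly generated. This group has arbitrarily small open subgroups, while $S_2$ has no small subgroups. So $\Ker\theta_2$ is open and $\theta_2(U)$ is finitely generated. The inverse image $\Gamma\subset{\rm SU}(n)$ of $\theta_2(U)\subset{\rm PU}(n)$ is then finitely generated as well. By Malcev's theorem, some subgroup of finite index of $\Gamma$ meets $\mu_n$ trivially. Consequently, on some $V\in\cF(U)$, the map $\theta_2$ lifts to a homomorphism $V\to L_2$ with open kernel. This trivializes $\theta_2^*L_2$ over $V$.

Finally, if $\Bohr(Q_0)$ is abelian, then $S_1$ is abelian and hence trivial.
\end{proof}

\section{Proof of Theorems~\ref{ThA} and~\ref{ThB}}\label{S:AB}

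Let $\cP$ be the set of classes of irreducible admissible representations of $N$ with finite $G$-orbit. Let $K$ be $\Bohr(N)/C$ or $\Prof(N)/D$, according to the case. The elements of $\cP$ are representations of $K$ and separate its points.

Let $E$ be an $A$-extension of $U\in\cF(Q)$. We identify $N$ with the normal subgroup $N\times\{e\}$ of $p^*E$. Since $p$ is open, so is the projection $p^*E\to E$; thus $p^*E/N\cong E$.

We say that an admissible representation $\pi$ of $N$ has \textbf{type} $\xi\in\cO(Q)$ if there are an extension $E$ of class $\xi$ and a genuine admissible representation $\rho$ of $p^*E$ such that $\pi$ is contained in $\rho|_N$. In such a pair $(E,\rho)$, we are free to shrink $U$ and to enlarge $A$.

\step{First} We claim that the following hold.
\begin{itemize}
\item[(a)] If $\pi,\pi'$ have types $\xi,\xi'$, then every subrepresentation of $\pi$ has type $\xi$, the conjugate $\overline\pi$ has type $-\xi$, and $\pi\otimes\pi'$ has type $\xi+\xi'$.
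\item[(b)] A representation has at most one type.
\item[(c)] An irreducible representation which has a type belongs to $\cP$.
\item[(d)] $\pi$ has type $0$ if and only if it is contained in the restriction of an admissible representation of $G$.
\end{itemize}

The first two assertions of (a) are clear. For the third, take pairs $(E,\rho)$ and $(E',\rho')$ with the same $U$ and $A$, and use the representation $(g,[x,x'])\mapsto\rho(g,x)\otimes\rho'(g,x')$ of $p^*(E+E')$.

For (b), suppose first that the trivial representation $1_N$ has type $\xi$, by means of $(E,\rho)$. The $N$-fixed vectors of $\rho$ form a non-zero invariant subspace. It affords a genuine admissible representation of $p^*E/N\cong E$, so $\xi=0$. If now $\pi$ has types $\xi$ and $\xi'$, then $1_N\subset\pi\otimes\overline\pi$ has type $\xi-\xi'$, and so $\xi=\xi'$.

For (c), note that $(g,x)\in p^*E$ acts on $N$ as $g$ does. So the subgroup $p^{-1}(U)$, which has finite index in $G$, permutes the finitely many classes of irreducible constituents of $\rho|_N$.

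For (d), let $\pi$ have type $0$, by means of $(E,\rho)$. By Lemma~\ref{Lem-Rep}, $E$ has a genuine admissible representation $\tau$. The representation $(g,x)\mapsto\rho(g,x)\otimes\overline{\tau(x)}$ is trivial on $A$, so it is an admissible representation of $p^{-1}(U)$. Its restriction to $N$ is a multiple of $\rho|_N$. Inducing it to $G$ gives the required representation. For the converse, take for $E$ the trivial extension of $Q$.

\step{Second} We claim that every $\sigma\in\cP$ has a type, given by a pair $(E,\rho)$ with $\rho|_N=\sigma$.

Indeed, let $d=\dim\sigma$. The stabilizer $G_\sigma$ of the class of $\sigma$ is defined by the equations ${\rm tr}\,\sigma(gng^{-1})={\rm tr}\,\sigma(n)$ for $n\in N$. It is therefore closed and, having finite index, open. For $g\in G_\sigma$, the matrices $u\in{\rm U}(d)$ such that
\begin{equation}\label{Eq-Inter}
u\sigma(n)u^{-1}=\sigma(gng^{-1})\qquad\text{for all }n\in N
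\end{equation}
form a single element $\theta(g)$ of ${\rm PU}(d)$, by Schur's lemma. The homomorphism $\theta:G_\sigma\to{\rm PU}(d)$ is continuous. To see this, embed the compact group ${\rm PU}(d)$ in ${\rm GL}(M_d(\mathbf C))$ by conjugation; the set $\sigma(N)$ spans $M_d(\mathbf C)$, and the right side of \eqref{Eq-Inter} is continuous in $g$.

Put $\Sigma={\rm U}(d)$ in the Bohr case and $\Sigma=\sigma(N)$ in the profinite case. Then $A=\Sigma\cap\TT$ is a coefficient group. The subgroup $W=\theta^{-1}(\Sigma/A)$ contains $N$ and belongs to $\cF(G)$. This is obvious in the Bohr case. In the profinite case, it holds because $\theta(G_\sigma)$ permutes the finite set $\sigma(N)$ faithfully, and so is finite.

The pull-back
$$\widetilde W=\{(g,u)\in W\times\Sigma: \eqref{Eq-Inter}\text{ holds}\}$$
of $\Sigma\to\Sigma/A$ is an $A$-extension of $W$. By \eqref{Eq-Inter}, the closed subgroup $\Delta=\{(n,\sigma(n)):n\in N\}$ is normal in $\widetilde W$. It meets $A$ trivially, and the inverse image of $N$ in $\widetilde W$ is $A\Delta$. So $E=\widetilde W/\Delta$ is an $A$-extension of $p(W)\in\cF(Q)$. The map
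$$\widetilde W\to p^*E,\qquad(g,u)\mapsto\big(g,(g,u)\Delta\big)$$
is a morphism of $A$-extensions of $W$, hence an isomorphism. It sends $(n,\sigma(n))$ to $(n,e)$. Thus $(g,u)\mapsto u$ defines a genuine admissible representation $\rho$ of $p^*E$ with $\rho|_N=\sigma$.

\vskip.2cm
We define the \textbf{obstruction} $o(\sigma)\in\cO(Q)$ of $\sigma\in\cP$ to be its type.

\step{Third} We claim that
\begin{equation}\label{Eq-Types}
\{o(\sigma):\sigma\in\cP\}=\Ker\big(p^*:\cO(Q)\to\cO(G)\big).
\end{equation}

Indeed, if $\sigma$ has type $\xi$ by means of $(E,\rho)$, then $p^*E$ is representable and $p^*\xi=0$. Conversely, let $E$ have class $\xi\in\Ker p^*$. By Lemma~\ref{Lem-Rep}, $p^*E$ has a genuine admissible representation $\rho$. Any irreducible constituent of $\rho|_N$ has type $\xi$, and it lies in $\cP$ by (c).

\step{Fourth} We claim that $\Comp(N)\to\Comp(G)$ factorizes through a map $\vfi:K\to\Comp(G)$, that $\sigma\in\cP$ is trivial on $Z=\Ker\vfi$ if and only if $o(\sigma)=0$, and that $Z$ is central in $K$.

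Indeed, by (c) and (d), every admissible representation of $G$ restricts on $N$ to a sum of elements of $\cP$. Since these representations separate the points of $\Comp(G)$, the map $\vfi$ exists. Its image $\vfi(K)\cong K/Z$ is the closure of the image of $N$.

By (F2), an irreducible admissible representation of $N$ factorizes through $\vfi(K)$ if and only if it is contained in the restriction of an admissible representation of $G$. By (d), this means that it has type $0$. This proves the second assertion, as well as item (i) of both theorems.

Let $\sigma\in\cP$ and $z\in Z$. All constituents of $\sigma\otimes\overline\sigma$ have type $0$, so $\sigma(z)\otimes\overline{\sigma(z)}=I$. Hence the eigenvalues of $\sigma(z)$ are all equal:
$$\sigma(z)=\omega_\sigma(z)I\qquad\text{for a character }\omega_\sigma\in\widehat Z.$$
As $\cP$ separates the points of $K$, the subgroup $Z$ is central.

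\step{Fifth} We claim that $\omega_\sigma\mapsto o(\sigma)$ is a well-defined isomorphism
\begin{equation}\label{Eq-Dual}
\widehat Z\cong\Ker\big(p^*:\cO(Q)\to\cO(G)\big).
\end{equation}

Indeed, consider $\Gamma=\{(\omega_\sigma,o(\sigma)):\sigma\in\cP\}\subset\widehat Z\times\cO(Q)$. Let $\sigma,\sigma'\in\cP$ and let $\tau$ be an irreducible constituent of $\sigma\otimes\overline{\sigma'}$. By the first step, $\tau\in\cP$ and $o(\tau)=o(\sigma)-o(\sigma')$; also $\omega_\tau=\omega_\sigma\omega_{\sigma'}^{-1}$. So $\Gamma$ is a subgroup. By the fourth step, both projections are injective on $\Gamma$. The image of the first is a subgroup of $\widehat Z$ which separates the points of the compact abelian group $Z$, so it equals $\widehat Z$. The image of the second is $\Ker p^*$, by \eqref{Eq-Types}. This proves the claim.

\vskip.2cm
The dual of the exact sequence $0\to\widehat Z\to\cO(Q)\to\cO(G)$ is an exact sequence
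$$M(G)\to M(Q)\overset{\partial}{\to}Z\to1,$$
and $\omega_\sigma(\partial m)=\langle m,o(\sigma)\rangle$ by construction. This is the formula in (ii). It determines $\partial$, because $\cP$ separates the points of $K$. Together with (F1), we obtain the exactness in (iii).

It remains to check naturality. Let $f:G\to G'$ be a continuous homomorphism mapping $N$ into a closed normal subgroup $N'$, and let $\overline f:Q\to Q'=G'/N'$ be the induced map. Pulling back a pair $(E,\rho)$, we see that
\begin{equation}\label{Eq-Nat}
\text{if $\pi$ has type $\xi\in\cO(Q')$, then $\pi\circ f|_N$ has type $\overline f^{\,*}\xi$.}
\end{equation}
By (c), $f$ therefore induces a map $K\to K'$. By \eqref{Eq-Nat} and the formula in (ii), this map is compatible with $\partial$. \qed

\section{Proof of Theorems~\ref{ThD}, \ref{ThE}, \ref{ThF} and~\ref{ThG}}\label{S:DG}

\subsection{Proof of Theorem~\ref{ThD}}\label{SS:D}
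The kernel of $\partial$ is the image of $M(G)$, that is, the annihilator of $\Ker p^*$. It is $Q$-invariant, since inner automorphisms of $Q$ lift to $G$. If $G$ is discrete and free, its subgroups are free and all their central extensions split. Then $M(G)$ is trivial, which proves (ii).

Let $X$ be a $Q$-invariant subgroup of $\cO(Q)$. To prove (i), we have to construct an extension with $N$ compact abelian and $\Ker p^*=X$.

\step{First} We claim that, for $\xi\in X$, there is an extension
$$1\to A^d\to G_\xi\overset{p_\xi}{\longrightarrow}Q\to1,$$
with $A$ a coefficient group, such that the coordinate characters $\chi_1,\dots,\chi_d$ of $A^d$ have their types in $X$ and $\overline{\chi_1}$ has type $\xi$.

Indeed, represent $\xi$ by an $A$-extension $E$ of a normal subgroup $U\in\cF(Q)$. Let $t_1=e,t_2,\dots,t_d$ be representatives for $Q/U$. For $y\in Q$, write $yt_i=t_{y(i)}u_i(y)$ with $u_i(y)\in U$. View $U\wr\Sym(d)$ as the group of monomial matrices with entries in $U$, and let $m(y)$ be the matrix with entry $u_i(y)$ in position $(y(i),i)$. Then $m:Q\to U\wr\Sym(d)$ is a continuous homomorphism (the Kaloujnine--Krasner embedding). Let $G_\xi$ be the pull-back along $m$ of $E\wr\Sym(d)\to U\wr\Sym(d)$. It is an extension of $Q$ with kernel $A^d$, and it permutes the $\chi_i$ transitively.

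For $y\in U$, the matrix $m(y)$ is diagonal with first entry $y$. So the first diagonal entry defines a continuous homomorphism $f:p_\xi^{-1}(U)\to E$ with $q_E\circ f=p_\xi$ and $f|_{A^d}=\chi_1$. The map
$$p_\xi^*E\to A,\qquad(g,x)\mapsto f(g)^{-1}x$$
is a genuine character which restricts to $\overline{\chi_1}$. Hence $\overline{\chi_1}$ has type $\xi$. By \eqref{Eq-Nat}, applied to inner automorphisms, the type of each $\chi_i$ is a $Q$-conjugate of $-\xi$, so it lies in $X$.

\step{Second} Let $G$ be the fibre product over $Q$ of all the $G_\xi$ for $\xi\in X$. We claim that $p:G\to Q$ has the required properties.

Indeed, $p$ is surjective. The image of a basic open set is a finite intersection of images of open sets under the $p_\xi$, so $p$ is open. The kernel $N$ is a product of coefficient groups, so it is compact and abelian, and $\widehat N$ is generated by the coordinate characters. By the first step, \eqref{Eq-Nat} and the additivity of types, the set of types of characters of $N$ is exactly $X$. So $\Ker p^*=X$, by \eqref{Eq-Types}. \qed

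\subsection{Proof of Theorem~\ref{ThE}}\label{SS:E}
Set $K=\Bohr(G)$. The inclusions $\mu_n\subset\TT$ induce a natural map $j:\cO_\rP(G)\to\cO_\rB(G)$. The identity component of a compact abelian group is the annihilator of the torsion subgroup of its dual. So we have to prove the exactness of
$$0\to\cO_\rP(K)\overset{\beta_G^*}{\longrightarrow}\cO_\rP(G)\overset{j}{\longrightarrow}\Tors\cO_\rB(G)\to0.$$

\step{First} We claim that the image of $j$ is $\Tors\cO_\rB(G)$.

Indeed, for an $A$-extension $E$ and $k\geq1$, the diagonal map from $E$ to the $k$-fold sum $kE$ restricts to $a\mapsto a^k$ on $A$. If $A=\mu_k$, it yields a section of $kE$. So $\cO_\rP(G)$ is a torsion group.

Conversely, let $E$ be an $\TT$-extension of $U\in\cF(G)$ such that $kE$ has a genuine representation $\rho$. Composing $\det\rho$ with the diagonal map, we obtain a character $\lambda$ of $E$ with $\lambda(a)=a^n$ on $\TT$, where $n=k\dim\rho$. The closed subgroup $E'=\Ker\lambda$ satisfies $E'\cap\TT=\mu_n$ and $E'\TT=E$. The surjective homomorphism $E'\to U$ is closed, hence a quotient map, hence open. So $E'$ is a $\mu_n$-extension of $U$, and $j$ maps its class to that of $E$.

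\step{Second} We claim that $\beta_G^*$ is injective, with image $\Ker j$.

Indeed, $U\mapsto\overline U:=\overline{\beta_G(U)}$ is a bijection from $\cF(G)$ to $\cF(K)$, with inverse given by taking inverse images. Moreover $\overline U=\Bohr(U)$, since every representation of $U$ is contained in the restriction of the representation it induces.

Let $F$ be a $\mu_n$-extension of $\overline U$ whose class is killed by $\beta_G^*$. After shrinking $U$ and enlarging $\mu_n$, there is a continuous homomorphism $U\to F$ lifting $\beta_G|_U$. As $F$ is compact, it extends to $\overline U$, and the extension is a section by density. So $\beta_G^*$ is injective.

By \eqref{Eq-Compact} and the naturality of $j$, we have $j\circ\beta_G^*=0$. Conversely, let $E$ be a $\mu_n$-extension of $U$ with class in $\Ker j$. Then $E$ has a genuine representation, possibly with infinite image, so $\mu_n$ embeds in $\Bohr(E)$. By (F1), $\Bohr(E)$ is a $\mu_n$-extension of $\Bohr(U)=\overline U$. The canonical map $E\to\beta_G^*\Bohr(E)$ is a morphism of $\mu_n$-extensions, hence an isomorphism. \qed

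\subsection{Proof of Theorem~\ref{ThF}}
If $\sigma$ extends to a subgroup in $\cF(G)$, then $\sigma$ is contained in the restriction of the induced representation of $G$. So it factorizes through $\overline{\beta_G(N)}$.

Conversely, suppose that $\sigma$ has finite orbit and $o_\rB(\sigma)=0$. Take a pair $(E,\rho)$ with $\rho|_N=\sigma$, as in the second step of Section~\ref{S:AB}. Then $E$ is representable. By Proposition~\ref{Pro-Malcev}, $E$ is trivial over some $U\in\cF(Q)$, and so it has a genuine character $\lambda$ there. The map $(g,x)\mapsto\overline{\lambda(x)}\rho(g,x)$ defines a representation of $p^{-1}(U)$ extending $\sigma$. \qed

\subsection{Proof of Theorem~\ref{ThG}}
(i) For a discrete group $U$, the universal coefficient theorem gives $\Ext(U,\TT)=\Hom(H_2(U,\ZZ),\TT)$. When $U$ runs over $\cF(G)$, the image $p(U)$ runs over $\cF(Q)$. So, by Proposition~\ref{Pro-Malcev}, the map $p^*:\cO_\rB(Q)\to\cO_\rB(G)$ is the direct limit of the maps
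$$\Hom(H_2(p(U),\ZZ),\TT)\to\Hom(H_2(U,\ZZ),\TT).$$
The natural exact sequence \cite{Sta}
$$H_2(U,\ZZ)\to H_2(p(U),\ZZ)\to(N\cap U)/[N\cap U,U]\to U/[U,U]$$
identifies the cokernel of its first map with $\Lambda_U$. Direct limits are exact, so \eqref{Eq-Dual} gives
\begin{equation}\label{Eq-Lim}
X:=\widehat{Z_\rB}\cong\varinjlim_U X_U,\qquad\text{where }X_U=\Hom(\Lambda_U,\TT).
\end{equation}
The dual of $X_U$, taken with the discrete topology, is $\Bohr(\Lambda_U)$. This proves the formula for $Z_\rB$.

Next, the map $j$ of \S\ref{SS:E} is injective for $G$ and for $Q$. Indeed, let $E$ be a $\mu_n$-extension of a finitely generated discrete group, with a genuine representation $\rho$. By Malcev's theorem applied to $\rho(E)$, some subgroup of finite index of $E$ meets $\mu_n$ trivially, so the class of $E$ is zero. By the first step of \S\ref{SS:E}, $j$ thus identifies $\cO_\rP$ with $\Tors\cO_\rB$ for both groups. Now \eqref{Eq-Dual} yields
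$$\widehat{Z_\rP}\cong\Tors X=\varinjlim_U\Tors X_U.$$
The dual of $\Tors X$ is $Z_\rB/(Z_\rB)_0$, and the dual of $\Tors X_U$ is $\Prof(\Lambda_U)$.

\vskip.2cm\noindent
(ii) The stated inclusion means that $\Lambda_V\to\Lambda_U$ is trivial. If this can be achieved for every $U$, then $X=0$ by \eqref{Eq-Lim}.

Conversely, assume that $X=0$ and fix $U$. As $G$ is finitely generated, $\cF(U)$ has a cofinal decreasing sequence $(V_k)$. Give $X_U$ its compact topology. The kernels $Y_k$ of the maps $X_U\to X_{V_k}$ form an increasing sequence of closed subgroups with union $X_U$. By Baire's theorem, one of them is open and so has finite index. Hence the sequence is stationary, and $Y_k=X_U$ for some $k$. Since characters separate the points of $\Lambda_U$, the map $\Lambda_{V_k}\to\Lambda_U$ is trivial.

\vskip.2cm\noindent
(iii) The group $N\rtimes G$, formed with the conjugation action, is finitely generated. So is its subgroup of finite index $(N\cap U)\rtimes U$, which maps onto the abelian group $(N\cap U)/[N\cap U,U]$. Hence $\Lambda_U$ is finitely generated, and $X_U$ is the product of a torus and a finite group. If all the $\Lambda_U$ are finite, then $X=\Tors X$ and $Z_\rB\cong Z_\rP$.

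In general, the images in $X$ of these tori form a divisible subgroup $X'$ with $X=X'+\Tors X$. Write $X'=\Tors X'\oplus W$, where $W$ is a vector space over $\QQ$. Then $X=\Tors X\oplus W$, so $Z_\rB\cong Z_\rP\times\widehat W$.

Suppose that some $\Lambda_U$ is infinite. For $V\subset U$, the map $X_U\to X_V$ is induced by the restriction $H^2(p(U),\TT)\to H^2(p(V),\TT)$. By transfer, its kernel is killed by the index $[p(U):p(V)]$. So $X_U\to X$ has torsion kernel. Since $X_U$ contains a circle, $\dim_\QQ W\geq2^{\aleph_0}$. Equality holds because $\cF(G)$ is countable. Thus $W$ is isomorphic to $\RR$ with the discrete topology, and $\widehat W\cong\Bohr(\RR)$. \qed

\section{Proof of the Corollaries}\label{S:Cor}

\subsection{Proof of Corollary~\ref{CorC}}
We give the argument in the Bohr case; the profinite case is identical.

Item (i) follows from the exact sequence of Theorem~\ref{ThA}. If $\Bohr(N)$ embeds in $\Bohr(G)$, then all orbits in $\widehat N_{\rm fd}$ are finite, by Theorem~\ref{ThA}(i). If all orbits are finite, then $C$ is trivial. So (ii) follows from (i).

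A continuous homomorphic section of $p$ induces sections of the maps $M_\rB(G)\to M_\rB(Q)$ and $\Bohr(G)\to\Bohr(Q)$. The first shows that $Z_\rB$ is trivial, and the second then gives (iii).

In (iv), the kernel of $\beta_G$ is contained in $N$. By Theorem~\ref{ThA}(i), it is the intersection of the kernels of the $\sigma\in\widehat N_{\rm fd}^{\rm per}$ with $o_\rB(\sigma)=0$. \qed

\subsection{Proof of Corollary~\ref{CorH}}\label{SS:H}
Write $Q=G/N$, with $G$ free of finite rank and $N$ the normal closure of a finite set. By Hopf's formula, $\Lambda_U\cong H_2(p(U),\ZZ)$, a finitely generated group. Theorems~\ref{ThD}(ii) and~\ref{ThG}(iii) give
\begin{equation}\label{Eq-FP}
M_\rB(Q)\cong\begin{cases}M_\rP(Q)&\text{if }H_2(U,\QQ)=0\text{ for all }U\in\cF(Q),\\ M_\rP(Q)\times\Bohr(\RR)&\text{otherwise.}\end{cases}
\end{equation}
By Theorem~\ref{ThD}, it remains to see that $M_\rP(Q)$ is trivial if and only if $Q$ is good in degree $2$. According to \cite[Proposition 2.4]{Lor}, $Q$ is good in degree $2$ if and only if $\Prof(N)\to\Prof(G)$ is injective for every discrete extension $(*)$ with $N$ finitely generated.

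A finitely generated $N$ has finitely many subgroups of each index, so all orbits in $\widehat N_{\rm finite}$ are finite. If $M_\rP(Q)$ is trivial, injectivity therefore follows from Corollary~\ref{CorC}(ii). If instead $0\neq\xi\in\cO_\rP(Q)$, then the extension $G_\xi$ of \S\ref{SS:D} is discrete and has finite kernel, and injectivity fails for it by Theorem~\ref{ThB}(i). \qed

\section{Examples}\label{S:Ex}

\subsection{Polycyclic quotients}
Polycyclic groups are finitely presented and good in degree $2$ (see \cite[\S2]{Lor}). So their profinite multiplier is trivial, and by \eqref{Eq-FP} their Bohr multiplier is either trivial or $\Bohr(\RR)$.

For $d\geq2$, we get $M_\rB(\ZZ^d)\cong\Bohr(\RR)$. Hence, if $G$ is free of rank $d$ and $N=[G,G]$, there are exact sequences
\begin{gather*}
1\to\Bohr(\RR)\to\Bohr(N)/C\to\Bohr(G)\to\Bohr(\ZZ^d)\to1,\\
1\to\Prof(N)/D\to\Prof(G)\to\Prof(\ZZ^d)\to1.
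\end{gather*}
Since $M_\rB(\ZZ)$ is trivial, the extension $1\to\ZZ\to\ZZ^2\to\ZZ\to1$ shows that the sequence of Theorem~\ref{ThA} does not remain exact when $M_\rB(N)$ is added on the left.

Now let $Q=\ZZ^3\rtimes_T\ZZ$, where no eigenvalue of $T\in{\rm SL}_3(\ZZ)$ is a root of unity. Every $U\in\cF(Q)$ is isomorphic to $L\rtimes_{T^k}\ZZ$ for a lattice $L\subset\ZZ^3$ and some $k\geq1$. The map $T^k$ does not have the eigenvalue $1$ on $\QQ^3$, nor on $\bigwedge^2\QQ^3\cong(\QQ^3)^*$. So $H_2(U,\QQ)=0$, by the Wang sequence. Thus $Z_\rB$ is trivial for every extension with quotient $Q$. This includes the free presentations of $Q$, which split over no subgroup of finite index.

\subsection{The double cover of ${\rm SO}(3)$}
By \eqref{Eq-Compact}, $Z_\rB$ is trivial whenever $Q$ is compact. This is not true of $Z_\rP$. Let $G={\rm SU}(2)$ and $N=\{\pm I\}$, where $G$ has either its usual topology or the discrete one. The group $G$ is perfect and has no proper subgroup of finite index. So $Z_\rP=N$, while $Z_\rB$ is trivial.

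The non-trivial character of $N$ factorizes through $\overline{\beta_G(N)}$ but does not extend to $G$. With the usual topology, this shows that the assumption on $Q_0$ cannot be dropped from Theorem~\ref{ThF}. With the discrete topology, it shows the same for compact generation. Moreover $\Lambda_G=N$, so Theorem~\ref{ThG}(i) and (ii) fail without finite generation.

\subsection{Fibre products}
For an extension $(*)$, let
$$P=\{(g,g')\in G\times G:p(g)=p(g')\}.$$
The map $(n,g)\mapsto(ng,g)$ identifies $N\rtimes G$ with $P$. By Corollary~\ref{CorC}(iii),
$$\Bohr(P)\cong(\Bohr(N)/C)\rtimes\Bohr(G).$$
With $\vfi$ as in Section~\ref{S:AB}, the map $\Bohr(P)\to\Bohr(G)\times\Bohr(G)$ is $(x,y)\mapsto(\vfi(x)y,y)$. It is surjective if and only if $\Bohr(Q)$ is trivial. Its kernel is $Z_\rB$, the cokernel of $M_\rB(G)\to M_\rB(Q)$. The same holds for $\Prof$.

Suppose that $Q$ is discrete and $\Bohr(Q)$ is trivial. Then $\cF(Q)=\{Q\}$, and every homomorphism $Q\to{\rm PU}(n)$ is trivial. So a genuine representation of an $\TT$-extension of $Q$ is scalar, and it trivializes that extension. Hence $M_\rB(Q)\cong\Bohr(H_2(Q,\ZZ))$.

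In view of Theorem~\ref{ThD}(ii), we obtain the following for an arbitrary discrete group $Q$: the map $\Bohr(P)\to\Bohr(G)\times\Bohr(G)$ is an isomorphism for all extensions $(*)$ if and only if $\Bohr(Q)$ and $H_2(Q,\ZZ)$ are both trivial. The profinite counterpart of this statement, for finitely presented $Q$, is in \cite{Bri}; there, the sufficiency goes back to Platonov and Tavgen.

\end{document}
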